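\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\title{Failure of the finite sum theorem for Ind in hereditarily normal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC a paracompact, hereditarily normal space of large inductive dimension $2$ that is covered by two closed subspaces of large inductive dimension $1$. This gives a negative answer to the old question of whether the finite sum theorem for $\Ind$ holds in hereditarily normal spaces.
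\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sum theorem says that a space covered by finitely or countably many closed sets of dimension at most $n$ has dimension at most $n$. For the covering dimension $\dim$ this is true in every normal space. For the large inductive dimension $\Ind$ it was proved for perfectly normal spaces by \v{C}ech \cite{Cech}, while Lokucievski\u{\i} \cite{Lok} found a compact Hausdorff space with $\Ind=2$ that is the union of two closed subspaces with $\Ind=1$. Hereditarily normal spaces lie between these two cases. Dowker \cite{Dow53} showed that such a space has $\Ind\le n$ whenever some closed set and its complement do, and he proved the subspace and sum theorems for the smaller class of totally normal spaces. Both theorems were later extended to strongly hereditarily normal spaces, which include the hereditarily paracompact ones (see \cite[Sec.~2.3]{EngD}). For arbitrary hereditarily normal spaces, the subspace theorem was refuted by E.~Pol and R.~Pol \cite{PolPol}. The sum theorem was left open, even for two summands (see \cite[Ch.~2]{EngD}). We refute it without any additional set-theoretic axiom: there is a paracompact, hereditarily normal space $X$ with closed subspaces $X_1,X_2$ such that
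\[
X=X_1\cup X_2,\qquad \Ind X_1=\Ind X_2=1,\qquad \Ind X=2 .
\]

The construction takes place in the strip $\omega_1^{\,\omega}\times[0,1]$ and builds on three earlier ideas. The first is to refine a metrizable topology so that prescribed partitions contain copies of Kuratowski's one-dimensional graph \cite{Kur}. This method was developed by Delistathis and Watson \cite{DW}, by Dow and Hart \cite{DH}, and in ZFC by Charalambous \cite{Cha}, in order to distinguish $\dim$ from $\Ind$ in spaces with a countable network. We use it to force every zero-dimensional partition of the strip to follow a vertical line somewhere. The second is R.~Pol's perfectly normal refinement of $\omega_1^{\,\omega}$ \cite{Pol}, together with the one-point extension used in \cite{PolPol}; the accompanying use of $\omega_1$ disjoint dense sets of reals goes back to \cite{Dow55}. It gives a one-dimensional building block whose two edges cannot be cut apart by a zero-dimensional set. The third is Lokucievski\u{\i}'s idea of letting the two summands admit good partitions at disjoint dense sets of parameters. Our contribution is a way of combining these ideas that preserves hereditary normality. It consists of replacing a $\sigma$-discrete set of points of the strip by copies of the block, in the spirit of Fedorchuk's resolutions \cite{Fed}.

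Section~\ref{sec:prelim} collects the facts about dimension that we need. In Section~\ref{sec:kur}, we place Kuratowski sets in the strip and prove a dichotomy for its closed covers. Section~\ref{sec:ref} studies the finer topologies that these sets determine, and Section~\ref{sec:block} constructs the building block. In Section~\ref{sec:main}, we define the space $X$, verify its properties, and list some questions that our method does not answer.

\section{Partitions and sum theorems}\label{sec:prelim}

All spaces are $T_1$. Two sets are \emph{separated} if each misses the closure of the other. A space is hereditarily normal iff any two separated sets have disjoint open neighborhoods. A \emph{partition} between disjoint closed sets $E,E'\subseteq X$ is a set $X\setminus(U\cup V)$, where $U\supseteq E$ and $V\supseteq E'$ are disjoint and open. For normal $X$, we have $\Ind X=-1$ iff $X=\varnothing$, and $\Ind X\le n$ iff any two disjoint closed sets have a partition $P$ between them with $\Ind P\le n-1$. We write $\bd$ for the boundary, and \emph{club} means closed unbounded subset of $\omega_1$.

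The next lemma lists standard results (see \cite{EngT,EngD}).

\begin{lemma}\label{facts}\leavevmode
\begin{enumerate}
\item In a normal space, $\dim$ and $\Ind$ do not increase on closed subspaces. Each of the conditions $\dim X\le0$ and $\Ind X\le 0$ says that disjoint closed sets are separated by a clopen set.
\item If a normal space $X$ has a $\sigma$-locally finite cover by closed sets with $\dim\le n$, then $\dim X\le n$.
\item If $X$ is normal and $\dim X\le0$, then every subspace of $X$ has a clopen base. Conversely, $\dim X\le 0$ if $X$ has a $\sigma$-locally finite clopen base, or if $X$ is Lindel\"of and has a clopen base.
\item A regular space with a countable network is Lindel\"of and perfectly normal.
\item A space is perfectly normal iff all its open sets are cozero sets, and then it is hereditarily normal. A $\sigma$-locally finite union of cozero sets is a cozero set.
\item A regular space is paracompact if every open cover has a $\sigma$-locally finite open refinement.
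\end{enumerate}
\end{lemma}

The following classical argument will provide both separations and partitions.

\begin{lemma}\label{sep}
Let $\mathcal U$ and $\mathcal V$ be $\sigma$-locally finite families of open sets covering $A$ and $A'$, respectively. Suppose the closure of each member of $\mathcal U$ misses $A'$, and the closure of each member of $\mathcal V$ misses $A$. Then there are disjoint open sets $U\supseteq A$ and $V\supseteq A'$ such that every point of $\bigcup(\mathcal U\cup\mathcal V)$ outside $U\cup V$ lies on the boundary of a member of $\mathcal U\cup\mathcal V$.
\end{lemma}

\begin{proof}
Split $\mathcal U$ and $\mathcal V$ into countably many locally finite families, with unions $U_n$ and $V_n$. The sets
\[
U=\bigcup_n\Big(U_n\setminus\bigcup_{j<n}\cl V_j\Big)\quad\text{and}\quad V=\bigcup_n\Big(V_n\setminus\bigcup_{j\le n}\cl U_j\Big)
\]
are disjoint open neighborhoods of $A$ and $A'$. Suppose $x$ is covered and lies on no boundary. Consider the first set among $U_0,V_0,U_1,V_1,\dots$ that contains $x$. By local finiteness, $x$ is not in the closure of any earlier set, so $x\in U\cup V$.
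\end{proof}

\begin{corollary}\label{crit}
Let $X$ be normal. Suppose that for all disjoint closed sets $E,E'$ there is a $\sigma$-locally finite open cover of $X$ each of whose members $W$ satisfies $\dim\bd W\le0$ and has closure missing $E$ or $E'$. Then $\Ind X\le1$.
\end{corollary}

\begin{proof}
Let $\mathcal U$ consist of the members whose closures miss $E'$, and let $\mathcal V$ consist of the others. Apply Lemma~\ref{sep} and then Lemma~\ref{facts}(1),(2).
\end{proof}

We also record a known upper bound.

\begin{lemma}\label{upper}
If a normal space $X$ is the union of closed sets $X_1,X_2$ with $\Ind X_i\le1$, then $\Ind X\le2$.
\end{lemma}

\begin{proof}
Given two disjoint closed sets, choose open neighborhoods $U_0,V_0$ of them with disjoint closures. Take a partition $P=X_1\setminus(U_1\cup V_1)$ in $X_1$ between the traces of these closures, with $\Ind P\le0$. The open sets $U_0\cup(U_1\setminus X_2)$ and $V_0\cup(V_1\setminus X_2)$ determine a partition in $X$ contained in $P\cup X_2$. It remains to see that $\Ind(P\cup X_2)\le1$.

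Two disjoint closed subsets of $P\cup X_2$ can be enlarged to disjoint closed sets that together cover $P$. Choose open neighborhoods of the enlarged sets with disjoint closures. Every partition in $X_2$ between the traces of these closures is a partition in $P\cup X_2$ between the given sets.
\end{proof}

\section{Kuratowski sets in a strip}\label{sec:kur}

This section introduces the sets that will make partitions positive-dimensional. Its main result says that a closed cover of the strip by two sets either switches along a piece of a vertical line or has one of these sets in its overlap.

Let $B=\omega_1^{\,\omega}$, where $\omega_1$ is discrete, let $I=[0,1]$, and let $S=B\times I$. We call the product topology on $S$ \emph{standard}. It is metrizable, and it is the topology used in this section unless we say otherwise. For a finite sequence $w$, let $|w|$ be its length, and let $[w]$ be the set of $z\in B$ extending $w$. Juxtaposition denotes concatenation, and $z|m$ is the initial segment of $z$ of length $m$.

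The \emph{level} of a point $(z,s)$ is the least ordinal $\alpha$ with $z\in\alpha^\omega$. For $\alpha<\omega_1$, $s\in I$, and $n<\omega$, put
\[
S_\alpha=\alpha^\omega\times I,\qquad L_s=B\times\{s\},\qquad Z_n=\{(z,s)\in S\mid z(m)\ne0\text{ for all }m\ge n\}.
\]
Each $S_\alpha$ is closed and second countable. We put $L_s=\varnothing$ for real $s\notin I$. A \emph{box} is a set $[w]\times[a,b]$ with rational $0\le a<b\le1$. It is an \emph{$\alpha$-box} if $w\in\alpha^{<\omega}$.

\begin{definition}\label{system}
Let $\alpha$ be a countable limit ordinal. A \emph{system of level $\alpha$} consists of $\alpha$-boxes $R_\nu=[w_\nu]\times J_\nu$ and points $p_\nu=(z_\nu,s_\nu)\in R_\nu$, indexed by $\nu\in\omega^{<\omega}$, such that:
\begin{enumerate}
\item $p_\nu$ has level $\alpha$ and belongs to $Z_{|w_\nu|}$;
\item for each $\nu$ there are $|w_\nu|\le m_0<m_1<\cdots$ such that $w_{\nu k}$ extends $(z_\nu|m_k)0$ for all $k$;
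\item $J_\nu$ has length at most $2^{-|\nu|}$, and $J_{\nu k}\subseteq J_\nu\cap[s_\nu-2^{-k},s_\nu+2^{-k}]$;
\item for each $x\in\omega^\omega$, the unique point $p_x$ of $\bigcap_n R_{x|n}$ has level $\alpha$.
\end{enumerate}
We call $p_\nu$ a \emph{vertex of index $|w_\nu|$}, and $p_x$ an \emph{end}. The vertices and ends form the \emph{Kuratowski set} $K$ of the system, and we use the same letter for the system itself. We say that $K$ is \emph{oblique} if $s_\nu\notin J_{\nu k}$ for all $\nu,k$, and \emph{vertical at $s$} if $K\subseteq L_s$.
\end{definition}

\begin{remark}\label{position}
By (1) and (2), for fixed $\nu$ the sets $[w_{\nu k}]\times I$ are pairwise disjoint and miss $Z_{|w_\nu|}$. Hence a point $p_\sigma$ of $K$, where $\sigma$ is finite or infinite, lies in $[w_\mu]\times I$ iff $\sigma$ extends $\mu$, and in that case $p_\sigma\in R_\mu$. The first coordinate of an end has infinitely many zeros, so an end is not a vertex of any system.
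\end{remark}

By a \emph{rational polygon} we mean a continuous function on $I$ made of finitely many affine pieces with rational coefficients. Given a system $K$, choose for each $\mu\in\omega^{<\omega}$ a rational polygon $\psi_\mu\colon I\to I$ such that:
\begin{itemize}
\item $\psi_\mu=1$ on $J_\mu$;
\item $\psi_\mu$ vanishes at distance at least $2^{-r}$ from $J_\mu$, where $r$ is the maximum of $|\mu|$ and the entries of $\mu$;
\item $\psi_\mu(s_\nu)=0$ whenever $\nu$ is a proper initial segment of $\mu$ and $s_\nu\notin J_\mu$.
\end{itemize}
Let $\varphi_\mu(z,s)$ be $\psi_\mu(s)$ if $z\in[w_\mu]$, and $0$ otherwise. Define
\[
f_K=\frac12+\sum_{n=0}^\infty 2^{-n-2}\sum_{|\nu|=n}\ \sum_{k<\omega}(-1)^k\varphi_{\nu k}.
\]
For fixed $n$ the functions $\varphi_{\nu k}$ have disjoint supports. So the series in $n$ converges uniformly, and $f_K$ maps $S$ to $I$.

\begin{lemma}\label{function}
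Let $K$ be a system.
\begin{enumerate}
\item $K$ is closed, and every point outside $K$ has a neighborhood on which $f_K(z,s)=g(s)$ for some rational polygon $g$.
\item $f_K$ is continuous at every point that is not a vertex of $K$.
\item The restriction of $f_K$ to $([w_\nu]\times I)\cap Z_{|w_\nu|}$ is continuous, and $p_\nu$ is the only vertex of $K$ in this set.
\item If $K$ is oblique, then the restriction of $f_K$ to each line $L_s$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2). Let $V_\mu$ be the support of $\varphi_\mu$, and let $V_\nu^*$ be the union of all $V_\mu$ with $\mu$ extending $\nu$. By construction, $V^*_{\nu k}$ converges to $p_\nu$ as $k\to\infty$, and $V^*_{x|n}$ converges to $p_x$ as $n\to\infty$.

Let $y$ be a point that is not a vertex, and suppose a subfamily $\{V_\mu\mid\mu\in\Theta\}$ is not locally finite at $y$. Call $\nu$ \emph{active} if the part of this subfamily indexed by extensions of $\nu$ is not locally finite at $y$. Since $y\ne p_\nu$, some neighborhood of $y$ misses all but finitely many $V^*_{\nu k}$. So every active $\nu$ has an active immediate successor. This gives $x\in\omega^\omega$ with all $x|n$ active. Hence $y=p_x$, and $\Theta$ contains sequences of unbounded length.

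It follows that the whole family $\{V_\mu\}$ is locally finite outside $K$. This gives (1), because $p_\mu\in V_\mu$ and each end lies in infinitely many $V_\mu$. It also follows that each family $\{V_\mu\mid|\mu|=n\}$ is locally finite outside the vertices, which gives (2).

(3) and (4). By Remark~\ref{position}, $p_\nu$ is the only vertex in the set in (3), and $\varphi_\mu$ vanishes on that set unless $\mu$ is an initial segment of $\nu$. If $K$ is oblique, the same functions vanish on $[w_\nu]\times\{s_\nu\}$. Together with (2), this proves both statements.
\end{proof}

The next lemma is a version of Kuratowski's example \cite{Kur}.

\begin{lemma}\label{kur}
Give $K$ the topology generated by the standard topology and $f_K$. Then the ends are dense in $K$, and $K$ has no clopen base.
\end{lemma}

\begin{proof}
Put $K_\nu=K\cap R_\nu$ and $D_\varnothing=I$. Let $D_{\nu k}$ be the closed right half of $D_\nu$ for even $k$, and the closed left half for odd $k$. By Remark~\ref{position}, $f_K(p_\nu)$ is the midpoint of $D_\nu$, and $f_K(p_x)$ is the point of $\bigcap_nD_{x|n}$. So $f_K$ maps $K_\nu$ into $D_\nu$, and it maps the ends in $K_\nu$ onto $D_\nu$. In particular, each $K_{\nu k}$ contains an end at which $f_K$ equals $f_K(p_\nu)$. These ends converge to $p_\nu$, which proves density.

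Suppose $K$ has a clopen base. Since $K$ is second countable, some clopen set $O$ contains all points with $f_K\le1/3$ and no point with $f_K\ge2/3$. Call $\nu$ \emph{split} if for some $\delta>0$ the following holds: a point of $K_\nu$ is in $O$ when its value is within $\delta$ of $\min D_\nu$, and outside $O$ when its value is within $\delta$ of $\max D_\nu$. The empty sequence is split.

Let $\nu$ be split. For large $k$, the points of $K_{\nu k}$ whose values are close enough to the midpoint of $D_\nu$ lie on the same side of $O$ as $p_\nu$. So $\nu k$ is split for large even $k$ if $p_\nu\in O$, and for large odd $k$ otherwise. We obtain $x\in\omega^\omega$ such that every $K_{x|n}$ meets both $O$ and its complement. But $f_K$ is continuous at $p_x$, so each neighborhood of $p_x$ contains some $K_{x|n}$. This contradicts $O$ being clopen.
\end{proof}

We now choose enough systems, keeping their vertices apart.

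\begin{definition}
A \emph{scheme of level $\alpha$}, for a countable limit ordinal $\alpha$, is a nonempty family $\mathcal S$ of $\alpha$-boxes with the following property. If $[w]\times J\in\mathcal S$, if $v\in\alpha^{<\omega}$ extends $w$, and if $\varepsilon>0$, then $[v]\times J$ contains a member of $\mathcal S$ whose interval is shorter than $\varepsilon$. The scheme is \emph{oblique} if for all $R\in\mathcal S$ and $s\in I$, some member of $\mathcal S$ contained in $R$ misses $L_s$.
\end{definition}

\begin{lemma}\label{family}
There is a family $\mathcal K$ of systems, each oblique or vertical, such that:
\begin{enumerate}
\item distinct members of $\mathcal K$ have no vertex in common;
\item for each oblique scheme $\mathcal S$, some oblique $K\in\mathcal K$ of the same level has all its boxes in $\mathcal S$;
\item for each countable limit ordinal $\alpha$, each $w\in\alpha^{<\omega}$, and each $s\in I$, some $K\in\mathcal K$ of level $\alpha$ is contained in $[w]\times\{s\}$.
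\end{enumerate}
\end{lemma}

\begin{proof}
For (3), use the scheme of all $\alpha$-boxes that lie in $[w]\times I$ and meet $L_s$. Any system with boxes in this scheme is contained in $[w]\times\{s\}$. There are $2^\omega$ schemes to consider, and we treat them in a recursion of length $2^\omega$. At each step, fewer than $2^\omega$ sequences have been used as first coordinates of vertices.

Let $\mathcal S$ be the current scheme, of level $\alpha$. Fix ordinals $\alpha_n$ increasing to $\alpha$, and pick $R_\varnothing\in\mathcal S$. Suppose $R_\nu$ has been chosen. There are $2^\omega$ sequences in $[w_\nu]\cap\alpha^\omega$ that are cofinal in $\alpha$ and have no zero from position $|w_\nu|$ on. Let $z_\nu$ be an unused one. For each $m\ge|w_\nu|$, choose a member of $\mathcal S$ inside $[(z_\nu|m)0]\times J_\nu$ whose interval is shorter than $2^{-m}$.

Along a subsequence $m_0<m_1<\cdots$, these intervals converge to some $s_\nu\in J_\nu$. Thin it out so that Definition~\ref{system}(3) holds and $z_\nu|m_0$ has an entry at least $\alpha_{|\nu|}$. The last requirement ensures Definition~\ref{system}(4). Let $R_{\nu k}$ be the box chosen for $m_k$. If $\mathcal S$ is oblique, shrink it within $\mathcal S$ so that it misses $L_{s_\nu}$.
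\end{proof}

The family $\mathcal K$ is fixed from now on.

\begin{theorem}\label{dichotomy}
Let $F_0,F_1$ be closed sets covering $S$, with $L_0\subseteq F_0$ and $L_1\subseteq F_1$. Then at least one of the following holds.
\begin{enumerate}
\item There are a box $[w]\times[a,b]$ and $s\in[a,b]$ with $[w]\times[a,s]\subseteq F_0$ and $[w]\times[s,b]\subseteq F_1$.
\item For every $\alpha$ in some club, $F_0\cap F_1$ contains an oblique $K\in\mathcal K$ of level $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a box $[w]\times[a,b]$ \emph{crossing} if $[w]\times\{a\}\subseteq F_0$ and $[w]\times\{b\}\subseteq F_1$. The box $S$ is crossing. Since intervals are connected, every crossing box meets $F_0\cap F_1$. We will use twice that if $[v]\times\{r\}\not\subseteq F_0$, then $[v']\times\{r\}\subseteq F_1$ for some extension $v'$ of $v$.

Let $[w]\times[a,b]$ be crossing, let $v$ extend $w$, and let $a=a_0<\dots<a_n=b$ be rational. Extend $v$ to $v'$ so that each $[v']\times\{a_i\}$ lies in $F_0$ or in $F_1$. For the largest $i<n$ with $[v']\times\{a_i\}\subseteq F_0$, the box $[v']\times[a_i,a_{i+1}]$ is crossing. Thus $[v]\times[a,b]$ contains crossing boxes with arbitrarily short intervals.

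Suppose there are a crossing box $R=[w]\times[a,b]$ and $s\in I$ such that every crossing box inside $R$ meets $L_s$. Then $s\in[a,b]$. For rational $r\in(a,s)$ we have $[w]\times\{r\}\subseteq F_0$, since otherwise some $[v']\times[a,r]$ would be a crossing box inside $R$ missing $L_s$. So $[w]\times[a,s]\subseteq F_0$. Symmetrically, $[w]\times[s,b]\subseteq F_1$, and (1) holds.

Otherwise, by compactness, each crossing box contains finitely many crossing boxes whose intervals have no common point. There are only countably many $\alpha$-boxes for each $\alpha<\omega_1$. Closing off under the choices just described, we obtain a club of $\alpha$ for which the crossing $\alpha$-boxes form an oblique scheme. Take $K$ from Lemma~\ref{family}(2). Each point of $K$ is the limit of a sequence of crossing boxes, so $K\subseteq F_0\cap F_1$.
\end{proof}

\section{Finer topologies on the strip}\label{sec:ref}

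We next make some of the functions $f_K$ continuous. We show that open sets of the resulting topology can be exhausted, in a $\sigma$-locally finite way, by sets whose boundaries lie essentially on prescribed vertical lines. From now on, $O^\circ$ denotes the standard interior of $O\subseteq S$.

\begin{definition}
For $\mathcal A\subseteq\mathcal K$, let $\tau_{\mathcal A}$ be the Tychonoff topology on $S$ generated by the standard topology and the functions $f_K$ with $K\in\mathcal A$. A point is \emph{singular} if it is a vertex of a member of $\mathcal A$.
\end{definition}

\begin{remark}\label{nbhds}
By Lemmas~\ref{function}(2) and~\ref{family}(1), a nonsingular point keeps its standard neighborhoods. A vertex of $K\in\mathcal A$ has a base of neighborhoods $N\cap f_K^{-1}(J)$, with $N$ standard open and $J$ an open interval. In particular, $\tau_{\mathcal A}$ induces on each $K\in\mathcal A$ the topology of Lemma~\ref{kur}.
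\end{remark}

\begin{lemma}\label{tame}
Let $\mathcal A\subseteq\mathcal K$.
\begin{enumerate}
\item If $p$ is singular of index $n$ and $p\in O\in\tau_{\mathcal A}$, then $(N\cap Z_n)\setminus\{p\}\subseteq O^\circ$ for some standard neighborhood $N$ of $p$.
\item Each $S_\alpha$ has a countable network in $\tau_{\mathcal A}$.\item If a subset of $L_s$ contains no vertex of a vertical member of $\mathcal A$, then $\tau_{\mathcal A}$ induces the standard topology on it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $p\in N\cap f_K^{-1}(J)\subseteq O$ as in Remark~\ref{nbhds}. By Lemma~\ref{function}(3), we may shrink $N$ so that $N\cap Z_n\subseteq f_K^{-1}(J)$ and $p$ is the only vertex of $K$ in $N\cap Z_n$. The other points of $N\cap Z_n$ are points of continuity of $f_K$, so they lie in $O^\circ$.

(2) Divide $S_\alpha$ into the set of nonsingular points and, for each $n$, the set of singular points of index $n$. By (1), each of these countably many pieces has its standard topology, which is second countable.

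(3) This follows from Lemma~\ref{function}(4) and Remark~\ref{nbhds}.
\end{proof}

For irrational $\xi$, the set $\{r+r'\xi\mid r,r'\in\mathbb Q,\ r'\ne0\}$ is a countable dense set of irrationals. Two such sets are equal or disjoint. Fix pairwise disjoint sets $Q_\beta$ of this form, for $\beta<\omega_1$.

\begin{definition}
A \emph{$\beta$-rectangle} is a set $[w]\times((a,b)\cap I)$ with $a,b\in Q_\beta$. A \emph{$\beta$-basic set} is a $\beta$-rectangle $N$, or a set $N\cap f_K^{-1}(c,d)$ with $N$ a $\beta$-rectangle, $K\in\mathcal A$, and $c,d\in Q_\beta$.
\end{definition}

For each $\beta$, the $\beta$-rectangles form a $\sigma$-discrete base of the standard topology, and the $\beta$-basic sets form a base of $\tau_{\mathcal A}$.

\begin{lemma}\label{boundary}
Let $O$ be $\beta$-basic, and give $S$ the topology $\tau_{\mathcal A}$.
\begin{enumerate}
\item $\bd O\subseteq G\cup\bigcup_{q\in Q_\beta}L_q$, where $G$ is a closed set that consists of ends and has a countable clopen base.
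\item If $(z,q)$ belongs to no member of $\mathcal K$ and $0<q<1$, then there are an initial segment $v$ of $z$ and $\varepsilon>0$ such that each of the sets $[v]\times(q-\varepsilon,q)$ and $[v]\times(q,q+\varepsilon)$ is contained in $O$ or disjoint from $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are clear for rectangles, so let $O=N\cap f_K^{-1}(c,d)$.

(1) We have $\bd O\subseteq\bd N\cup f_K^{-1}\{c,d\}$. Suppose $(z,s)\notin K$ and $f_K(z,s)\in\{c,d\}$. By Lemma~\ref{function}(1), $f_K(z,s)=r+r's$ with $r,r'$ rational. As $c$ and $d$ are irrational, $r'\neq0$, and so $s\in Q_\beta$. Put $G=K\cap f_K^{-1}\{c,d\}$. This closed set consists of ends, because $f_K$ takes rational values at vertices. The traces of the sets $[w_\mu]\times I$ form a clopen base of $G$.

(2) Near $(z,q)$, the function $f_K$ is a polygon in the second coordinate alone. So near this point $O$ is the product of a cylinder with a finite union of intervals.
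\end{proof}

\begin{proposition}\label{refine}
Let $\beta<\omega_1$ and $\mathcal O\subseteq\tau_{\mathcal A}$. Then $\bigcup\mathcal O$ is the union of a $\sigma$-locally finite family of $\beta$-basic sets, each with $\tau_{\mathcal A}$-closure contained in a member of $\mathcal O$.
\end{proposition}

\begin{proof}
Put $U=\bigcup\{O^\circ\mid O\in\mathcal O\}$. The $\beta$-rectangles whose standard closures lie in some $O^\circ$ form a $\sigma$-discrete cover of $U$.

Each $p\in\bigcup\mathcal O\setminus U$ is singular, say of index $n(p)$. By Lemma~\ref{tame}(1), there is a $\beta$-rectangle $N_p$ with $(N_p\cap Z_{n(p)})\setminus U=\{p\}$. So $p$ is determined by the pair $(N_p,n(p))$, and hence the indexed family $\{N_p\}$ is $\sigma$-discrete. Inside each $N_p$, choose a $\beta$-basic neighborhood of $p$ whose closure lies in a member of $\mathcal O$. These sets and the rectangles above form the required family.
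\end{proof}

\section{The building block}\label{sec:block}

Here we combine the previous topologies with the refinement from \cite{Pol,PolPol}. Each bounded part of the strip will have a dense set of zero-dimensional vertical lines, but every vertical line will contain Kuratowski sets at all large limit levels.

\begin{definition}
Let $\mathcal A_M$ consist of the oblique members of $\mathcal K$, together with those members that are vertical at some $s$ and have a level $\alpha$ such that $s\notin\bigcup_{\beta\ge\alpha}Q_\beta$. Let $M$ be the set $S$ with the topology generated by $\tau_{\mathcal A_M}$ and the sets $S_\alpha$, $\alpha<\omega_1$.
\end{definition}

Each $S_\alpha$ is clopen in $M$, so $M$ is Tychonoff. Only countably many new clopen sets have been added to $S_\alpha$. By Lemma~\ref{tame}(2), it therefore has a countable network in $M$.

\begin{lemma}\label{club}
If $O$ is open in $M$, then there is a club $\Gamma$ such that every point of $O$ with level in $\Gamma$ belongs to $O^\circ$.
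\end{lemma}

\begin{proof}
Let $\mathcal N_\alpha$ be the countable family of all sets $N$ and $N\cap Z_n$, where $N=[w]\times((a,b)\cap I)$ with $w\in\alpha^{<\omega}$ and $a,b\in\mathbb Q$. There is a club $\Gamma$ of limit ordinals $\alpha$ with the following property, for both $U=O$ and $U=O^\circ$: each member of $\mathcal N_\alpha$ that is not contained in $U$ has a point of level less than $\alpha$ outside $U$.

Let $y\in O$ have level $\alpha\in\Gamma$. Choose $W\in\tau_{\mathcal A_M}$ with $y\in W\cap S_\alpha\subseteq O$. Every point of $W^\circ\cap S_\alpha$ has a standard open neighborhood $N\in\mathcal N_\alpha$ inside $W$. Then $N\cap S_\alpha\subseteq O$, so $N\subseteq O$ by the choice of $\Gamma$. Hence
\[
W^\circ\cap S_\alpha\subseteq O^\circ .
\]
Suppose $y\notin O^\circ$. Then $y\notin W^\circ$, so $y$ is singular. By Lemma~\ref{tame}(1), $y$ belongs to a member of $\mathcal N_\alpha$ all of whose other points lie in $W^\circ$. This member is not contained in $O^\circ$, so it has a point of level less than $\alpha$ outside $O^\circ$. That point differs from $y$ and so lies in $W^\circ\cap S_\alpha$, a contradiction.
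\end{proof}

\begin{proposition}\label{perfect}
$M$ is perfectly normal.
\end{proposition}

\begin{proof}
Let $O$ be open in $M$, and take $\Gamma$ from Lemma~\ref{club}. For $\gamma\in\Gamma\cup\{0\}$, let $\gamma'$ be the next element of $\Gamma$, and put
\[
E_{\gamma,n}=\{(z,s)\in S_{\gamma'}\mid z(n)\ge\gamma\}.
\]
These sets are clopen, and they cover all points whose levels are not in $\Gamma$. For fixed $n$ they form a discrete family, since $z(n)\in[\gamma,\gamma')$ on $E_{\gamma,n}$. Each has a countable network, so $O\cap E_{\gamma,n}$ is a cozero set of $M$. So is $O^\circ$. Therefore $O=O^\circ\cup\bigcup_{\gamma,n}(O\cap E_{\gamma,n})$ is a cozero set, and Lemma~\ref{facts}(5) applies.
\end{proof}

\begin{definition}
The \emph{block} is the space $M^+=M\cup\{\infty\}$, in which $M$ is open and the sets $M^+\setminus S_\alpha$ form a base at $\infty$. Let $\Delta\subseteq B$ be the set of eventually zero sequences. For $j\in\{0,1\}$, the points of $\Delta\times\{j\}$ are the \emph{anchors of side $j$}.
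\end{definition}

\begin{theorem}\label{block}\leavevmode
\begin{enumerate}
\item $M^+$ is Lindel\"of and hereditarily normal.
\item $M^+$ has a base of open sets $N$ with $\dim\bd N\le0$.
\item Let $C_0,C_1$ be closed sets covering $M^+$ such that $C_j$ contains all anchors of side $j$. Then $C_0\cap C_1$ has no clopen base.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each $S_\alpha$ is Lindel\"of, and hence so is $M^+$. Let $A,A'$ be separated. If neither contains $\infty$, separate them in $M$ by Proposition~\ref{perfect}. If $\infty\in A$, then $A'\subseteq S_\alpha$ for some $\alpha$. Separate $A\cap S_\alpha$ from $A'$ in $S_\alpha$, and add $M^+\setminus S_\alpha$ to the first neighborhood.

(2) The basic neighborhoods of $\infty$ are clopen. A point of level $\alpha$ has a base of neighborhoods $O\cap S_\alpha$ with $O$ an $\alpha$-basic set. By Lemma~\ref{boundary}(1), the boundary of such a set is covered by the closed sets $G\cap S_\alpha$ and $L_q\cap S_\alpha$, $q\in Q_\alpha$. A member of $\mathcal A_M$ that is vertical at $q\in Q_\alpha$ has level greater than $\alpha$, so it misses $S_\alpha$. By Lemma~\ref{tame}(3), all these closed sets have clopen bases in $\tau_{\mathcal A_M}$, and therefore in $M$. They are Lindel\"of, so Lemma~\ref{facts}(2),(3) applies.

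(3) Let $F_j$ be the standard closure of $C_j\cap M$. Then $L_j\subseteq F_j$, so Theorem~\ref{dichotomy} applies. We claim that for club many $\alpha$, the set $F_0\cap F_1$ contains some $K\in\mathcal A_M$ of level $\alpha$. In case (2) of that theorem this is immediate. In case (1) we have $[w]\times\{s\}\subseteq F_0\cap F_1$. Since $s$ lies in at most one $Q_\beta$, the system from Lemma~\ref{family}(3) belongs to $\mathcal A_M$ for every sufficiently large limit $\alpha$.

Apply Lemma~\ref{club} to the sets $M\setminus C_j$. It shows that $F_j$ and $C_j$ have the same points of level $\alpha$ for club many $\alpha$. So $C_0\cap C_1$ contains some $K\in\mathcal A_M$. All points of $K$ have the same level, so $M$ induces on $K$ the topology of Lemma~\ref{kur}, which has no clopen base.
\end{proof}

\section{Failure of the finite sum theorem}\label{sec:main}

We now assemble the counterexample. In the strip used below, a zero-dimensional partition has to follow some line $L_q$ with $q\in Q_1\cup Q_2$. We insert blocks densely along these lines. The summand $X_i$ is obtained by deleting the middle parts of the blocks on the lines with $q\in Q_i$.

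\begin{example}\label{example}
Let $\mathcal A_Y$ consist of the oblique members of $\mathcal K$ and those that are vertical at some $s\notin Q_1\cup Q_2$. Let $Y=(S,\tau_{\mathcal A_Y})$. For $i=1,2$, put
\[
T_i=\{(z,q)\in S\mid z\text{ is eventually equal to }1\text{ and }q\in Q_i\},
\]
and let $T=T_1\cup T_2$. For $t=(z,q)\in T$, let $n(t)$ be least such that $z(m)=1$ for all $m\ge n(t)$, and put $H_t=[z|n(t)]\times I$. The indexed family $\{H_t\mid t\in T\}$ is $\sigma$-discrete, as one sees by fixing $n(t)$ and $q$.

There are $\omega_1$ anchors. Assign to them distinct ordinals $\gamma_u\in\omega_1\setminus\{1\}$. For $t=(z,q)\in T$, an anchor $u$ of side $j$, and $m\ge n(t)$, define
\begin{align*}
e(t,u,m)&=\big((z|m)\gamma_u000\dots,\ q+2^{-m}(j-q)\big),\\
H(t,u,m)&=[(z|m)\gamma_u]\times\{s\in I\mid0<|s-q|<2^{1-m}\}.
\end{align*}
As $m\to\infty$, the points $e(t,u,m)$ approach $t$ from the left if $j=0$ and from the right if $j=1$. The set $H(t,u,m)$ is an open neighborhood of $e(t,u,m)$ contained in $H_t\setminus L_q$. For fixed $t$, the sets $H(t,u,m)$ are pairwise disjoint. They form a discrete family for each $m$, and together they are locally finite outside $t$.

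The points $t$ and $e(t,u,m)$ have successor levels, so they belong to no member of $\mathcal K$. In particular, they are nonsingular. Also, $e(t,u,m)\notin T$.

Put $M_t=\{t\}\times M^+$ and
\[
X=(Y\setminus T)\cup\bigcup_{t\in T}M_t .
\]
Let $\pi\colon X\to Y$ fix $Y\setminus T$ and send $M_t$ to $t$. We regard $M_t$ as a copy of $M^+$. Declare $W\subseteq X$ open if the following hold:
\begin{enumerate}[(i)]
\item each $y\in W\cap(Y\setminus T)$ has a neighborhood $O$ in $Y$ with $\pi^{-1}(O)\subseteq W$;
\item for each $t\in T$, the set $W\cap M_t$ is open in $M_t$;
\item if $u$ is an anchor and $(t,u)\in W$, then $e(t,u,m)\in W$ for all but finitely many $m$.
\end{enumerate}
This is a $T_1$ topology, and $\pi$ is continuous. It induces the original topologies on $Y\setminus T$ and on the closed sets $M_t$. Finally, for $i=1,2$, let
\[
X_i=X\setminus\bigcup_{t\in T_i}\{t\}\times\big(B\times(0,1)\big).
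\]
The deleted sets are open and disjoint. So $X_1$ and $X_2$ are closed and cover $X$.
\end{example}

The verification is divided into a series of claims. The first describes how to extend open subsets of a block.

Let $X'$ be one of $X,X_1,X_2$, let $t\in T$, and let $N$ be open in $M_t\cap X'$. For each anchor $u$ with $(t,u)\in N$ and for all sufficiently large $m$ (depending on $u$), choose an open subset $W_{u,m}$ of $X'$ with
\[
e(t,u,m)\in W_{u,m}\subseteq\pi^{-1}(H(t,u,m)).
\]
We call $W=N\cup\bigcup W_{u,m}$ an \emph{expansion} of $N$.

\begin{claim}\label{expansion}
An expansion $W$ of $N$ is open in $X'$ and contained in $\pi^{-1}(H_t)$. Moreover,
\[
\cl W=\cl N\cup\bigcup\cl W_{u,m}.
\]
\end{claim}

\begin{proof}
The inclusion is clear. For $X'=X$, openness follows from (i)--(iii). Each $X_i$ contains all anchors of all blocks, so an expansion in $X_i$ is the trace of an expansion in $X$.

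Outside $M_t$, the formula for the closure follows from local finiteness. Now expand $M_t\setminus\cl N$ in $X$, using the full sets $\pi^{-1}(H(t,u,m))$. This expansion uses none of the anchors in $N$, so it is an open set disjoint from $W$. Hence $\cl W\cap M_t=\cl N$.
\end{proof}

\begin{claim}\label{hn}
$X$ is hereditarily normal and paracompact.
\end{claim}

\begin{proof}
Let $A,A'\subseteq X$ be separated. By Lemma~\ref{sep} and symmetry, it suffices to cover $A$ by a $\sigma$-locally finite family of open sets whose closures miss $A'$.

Put $U=Y\setminus\cl\pi(A')$. By (i), $U$ contains every point of $Y\setminus T$ that is not in $\cl A'$. By Proposition~\ref{refine}, $U$ is a $\sigma$-locally finite union of open sets with closures in $U$. Their preimages cover $A\cap(Y\setminus T)$ and have closures missing $A'$.

Let $t\in T$. By Theorem~\ref{block}(1), there is an open set $N\subseteq M_t$ containing $A\cap M_t$ such that $N\cap\cl A'=\varnothing$ and $A'\cap\cl N=\varnothing$. If $(t,u)\in N$, then by (iii), $e(t,u,m)\notin\cl A'$ for large $m$, and so $e(t,u,m)\in U$. Let $W_{u,m}$ be the preimage of an open neighborhood of this point whose closure lies in $U\cap H(t,u,m)$. By Claim~\ref{expansion}, the resulting expansion has closure missing $A'$. As $t$ varies, these expansions form a $\sigma$-discrete family. This proves hereditary normality.

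Next let $\mathcal W$ be an open cover of $X$. Apply Proposition~\ref{refine} to the open subsets of $Y$ whose preimages lie in a member of $\mathcal W$, and take preimages. By (i), this covers $Y\setminus T$. Cover each $M_t$ by countably many members of $\mathcal W$, and intersect them with $\pi^{-1}(H_t)$. Together these sets form a $\sigma$-locally finite open refinement of $\mathcal W$, so Lemma~\ref{facts}(6) applies.
\end{proof}

\begin{claim}\label{line}
For $q\in(Q_1\cup Q_2)\cap I$, the set
\[
\Lambda_q=(L_q\setminus T)\cup\{(t,\infty)\mid t\in T\cap L_q\}
\]
is closed in $X$, and $\dim\Lambda_q\le0$.
\end{claim}

\begin{proof}
Let $t\in T\cap L_q$. The sets $H(t,u,m)$ miss $L_q$, so an expansion of an open set $N\subseteq M_t$ meets $\pi^{-1}(L_q)$ only in $N$. Taking $N=\{t\}\times M$ shows that $\Lambda_q$ is closed in $\pi^{-1}(L_q)$, hence in $X$. Taking $N=M_t$ shows that $(t,\infty)$ is isolated in $\Lambda_q$.

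By Lemma~\ref{tame}(3), $L_q$ has its standard topology in $Y$. So the singletons $\{(t,\infty)\}$ and the traces of the sets $\pi^{-1}([w]\times I)$ form a $\sigma$-discrete clopen base of $\Lambda_q$. Apply Lemma~\ref{facts}(3).
\end{proof}

The next claim is the only place where the deletion of the middle parts is used.

\begin{claim}\label{lift}
Let $i\in\{1,2\}$, and let $O\subseteq Y$ be $i$-basic. There is an open subset $\widetilde O$ of $X_i$ such that
\[
\pi^{-1}(O)\cap X_i\subseteq\widetilde O\subseteq\pi^{-1}(\cl O)
\]
and the boundary of $\widetilde O$ in $X_i$ has $\dim\le0$.
\end{claim}

\begin{proof}
Take $G$ from Lemma~\ref{boundary}(1). It misses $T$, so it is a closed subspace of $X$ with $\dim G\le0$, and $T\cap\bd O\subseteq T_i$.

For $t\in T\cap\bd O$, let $V_t^0$ and $V_t^1$ be the left and right sets given by Lemma~\ref{boundary}(2). For $j\in\{0,1\}$, the set $\pi^{-1}(V_t^j)\cup(\{t\}\times(M\setminus L_{1-j}))$ is open in $X$ by (i)--(iii). Since $t\in T_i$, its trace on $X_i$ is
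\[
U_t^j=(\pi^{-1}(V_t^j)\cap X_i)\cup(\{t\}\times L_j).
\]
Let $\widetilde O$ be the union of $\pi^{-1}(O)\cap X_i$ and all sets $U_t^j$ with $V_t^j\subseteq O$. It is open in $X_i$ and satisfies the stated inclusions. Hence its boundary lies in $\pi^{-1}(\bd O)$.

If $V_t^j\not\subseteq O$, then $V_t^j$ misses $\cl O$, and so $U_t^j$ misses $\widetilde O$. In either case, $\{t\}\times L_j$ misses the boundary of $\widetilde O$. So the only possible boundary point over $t$ is $(t,\infty)$. The boundary is therefore contained in $G\cup\bigcup_{q\in Q_i\cap I}\Lambda_q$. Apply Claim~\ref{line} and Lemma~\ref{facts}(2).
\end{proof}

\begin{claim}\label{summands}
$\Ind X_1=\Ind X_2=1$.
\end{claim}

\begin{proof}
Each $X_i$ contains the members of $\mathcal A_Y$, which have no clopen base. So $\Ind X_i\ge1$. For the reverse inequality, we check the hypothesis of Corollary~\ref{crit}. Let $E,E'\subseteq X_i$ be disjoint and closed.

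By (i), the open sets $Y\setminus\cl\pi(E)$ and $Y\setminus\cl\pi(E')$ cover $Y\setminus T$. Proposition~\ref{refine} gives a $\sigma$-locally finite family of $i$-basic sets $O$ covering $Y\setminus T$, each with closure inside one of these two sets. The sets $\widetilde O$ from Claim~\ref{lift} form a $\sigma$-locally finite family covering $Y\setminus T$. Their boundaries have $\dim\le0$, and each of their closures misses $E$ or $E'$.

Let $t\in T$. By Theorem~\ref{block}(1),(2), the closed subspace $M_t\cap X_i$ of $M_t$ is covered by countably many relatively open sets $N$, each with relative boundary of $\dim\le0$ and with closure missing $E$ or $E'$. Consider one of them, and say that $\cl N$ misses $E$. If $(t,u)\in N$, then by (iii) and (i), $e(t,u,m)\notin\cl\pi(E)$ for large $m$. Choose an $i$-basic neighborhood $O$ of this point with
\[
\cl O\subseteq H(t,u,m)\setminus\cl\pi(E),
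\]
and put $W_{u,m}=\widetilde O$.

By Claim~\ref{expansion}, the resulting expansion $W$ has closure missing $E$. Its boundary is covered by the relative boundary of $N$ and the boundaries of the sets $W_{u,m}$. For fixed $m$ the latter form a discrete family, so $\dim\bd W\le0$ by Lemma~\ref{facts}(2). We use countably many expansions for each $t$, all inside $\pi^{-1}(H_t)$. Hence these expansions form a $\sigma$-discrete family, and they complete the required cover.
\end{proof}

\begin{claim}\label{union}
$\Ind X=2$.
\end{claim}

\begin{proof}
By Lemma~\ref{upper}, $\Ind X\le 2$. The lines $L_0$ and $L_1$ miss $T$ and are disjoint closed subsets of $X$. Let $P=X\setminus(U\cup V)$ be a partition between them, with $L_0\subseteq U$ and $L_1\subseteq V$. It suffices to show that $P$ has no clopen base. Put $C_0=X\setminus V$ and $C_1=X\setminus U$, so that $X=C_0\cup C_1$ and $P=C_0\cap C_1$.

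Let $Y'$ be the set of nonsingular points of $Y\setminus T$, and let $F_j$ be the standard closure of $C_j\cap Y'$. The set $Y'$ contains $\Delta\times I$ and all ends. Hence $F_0\cup F_1=S$ and $L_j\subseteq F_j$. At a point of $Y'$, the preimages of standard neighborhoods form a base in $X$. Therefore
\begin{equation}\label{eq:closure}
F_j\cap Y'\subseteq C_j\qquad(j=0,1).
\end{equation}
Apply Theorem~\ref{dichotomy} to $F_0$ and $F_1$.

Suppose case (2) holds, or case (1) holds with $s\notin Q_1\cup Q_2$. Then $F_0\cap F_1$ contains some $K\in\mathcal A_Y$; in the second situation use Lemma~\ref{family}(3). By \eqref{eq:closure}, the ends of $K$ lie in $P$. Since $K\subseteq Y\setminus T$ carries the topology of Lemma~\ref{kur}, its ends are dense in it. So $K\subseteq P$, and $P$ has no clopen base.

Suppose instead that case (1) holds with $s\in Q_1\cup Q_2$. Then $s$ is irrational, so $a<s<b$. Let $t=(w111\dots,s)\in T$, and let $u$ be an anchor of side $j$. For large $m$, the point $e(t,u,m)$ lies in $F_j\cap Y'$, and hence in $C_j$. By (iii), these points converge to $(t,u)$, so $(t,u)\in C_j$. Now Theorem~\ref{block}(3) shows that $P\cap M_t$ has no clopen base, and so neither does $P$.
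\end{proof}

Combining Claims~\ref{hn}, \ref{summands}, and~\ref{union}, we reach our main result.

\begin{theorem}
In ZFC, there is a paracompact, hereditarily normal space $X$ with closed subspaces $X_1$ and $X_2$ such that $X=X_1\cup X_2$, $\Ind X_1=\Ind X_2=1$, and $\Ind X=2$. Consequently, the finite sum theorem for $\Ind$ fails in the class of hereditarily normal spaces.
\end{theorem}

Our method leaves the following questions unanswered.
\begin{itemize}
\item The space $X$ splits into uncountably many disjoint nonempty clopen sets, so it is not Lindel\"of. Can a hereditarily normal counterexample that is Lindel\"of, or even compact, be constructed in ZFC?
\item The points $(t,\infty)$ have uncountable character. Is there in ZFC a first countable, hereditarily normal counterexample?
\item How large can $\Ind X$ be if a hereditarily normal space $X$ is the union of $k$ closed subspaces with $\Ind=1$? We have shown that the answer is $2$ for $k=2$.
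\end{itemize}

\end{document}
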